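\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\vol}{\operatorname{vol}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\begin{document}

\title{Sharp estimates for the successive minima of toric line bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We sharpen the comparison, due to Ambro and Ito, between the successive minima $\epsilon_i$ of a big line bundle on a $d$-dimensional toric variety and the Minkowski minima $\lambda_i,\lambda_i^*$ of the difference body of the moment polytope and of its polar. We prove $\epsilon_i\lambda_i\le d$, which has the optimal order for every $i$. We prove $\lambda^*_{d-i+1}\le C(d^{1/4}+i\log 2i)\epsilon_i$. For $i\le d/2$, the first term is optimal up to a constant and the second up to logarithms. The first minimum is determined by the volumes of the rational slices of the polytope, up to a factor of exact order $\log d$.
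\end{abstract}

\maketitle

\section*{Introduction}

A basic question in toric geometry is how singular the Laurent polynomials with a given Newton polytope can be at a point of the torus, and how large a common zero locus such a singularity forces. In Geometry of Numbers, this is the problem of interpolating functions on the lattice points of a convex body by polynomials of small degree.

Ambro and Ito~\cite{AI} measure this by a sequence of invariants. Let $X$ be a proper complex toric variety of dimension $d$, with character lattice $M$ and dual lattice $N$. Let $L$ be a big invariant Cartier divisor, with moment polytope $P\subset M_\R$. Consider the common zeros of the sections of $nL$ $(n\ge1)$ which vanish to order greater than $nt$ at the unit of the torus. The {\em $i$-th successive minimum} $\epsilon_i$ is the least $t$ for which this locus has codimension less than $i$ at the unit. Thus $\epsilon_1$ is the largest asymptotic multiplicity, called the width of $L$, and $\epsilon_d$ is the Seshadri constant.

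Let $\lambda_i$ be the successive minima of $(M,P-P)$, and $\lambda_i^*$ those of $(N,(P-P)^*)$. The main toric result of Ambro and Ito~\cite[Theorem 0.4]{AI} gives
\begin{equation}\label{old}
1\le \epsilon_i\lambda_i\le d(d-i+1),\qquad \frac1d\le \frac{\epsilon_i}{\lambda^*_{d-i+1}}\le d-i+1 .
\end{equation}
The first and the last inequality are sharp, for the simplex and the cube respectively. This paper concerns the other two. Our first result replaces the quadratic bound by a linear one.

\begin{thm}\label{A}
For every $1\le i\le d$,
$$
\epsilon_i\le \frac{d}{\lambda_i}\qquad\text{and}\qquad
\epsilon_i\le \frac{2i}{\lambda_i}+4\sum_{j>i}\frac1{\lambda_j}.
$$
For all $d$ and $i$ there is an example with $\epsilon_i\lambda_i\ge\max(d-i+1,\frac{2i}9)>\frac{2d}{11}$.
\end{thm}

So the constant $d$ is exact for $i=1$, and within the factor $11/2$ of the best one for every $i$. For the polar body, the answer depends on $i$. Here and below, $C$ and $c$ are positive absolute constants, which may change from line to line.

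\begin{thm}\label{B}
For every $1\le i\le d$,
$$
\lambda^*_{d-i+1}\le C\,(d^{1/4}+i\log 2i)\,\epsilon_i .
$$
Set $\nu=\min(i,d-i+1)$. For all $d$ and $i$ there is an example with
$$
\lambda^*_{d-i+1}\ge c\,\Big((d-i+1)^{1/4}+\frac{\nu}{\log 2\nu}\Big)\,\epsilon_i .
$$
\end{thm}

In particular, for $i\le d^{1/4}/\log d$ the best constant in place of $1/d$ in~\eqref{old} has exact order $d^{-1/4}$. For all $i\le d/2$ it is determined up to a factor $O(\log^2 2i)$.

The number $1/\lambda_1$ is the largest lattice length of a chord of $P$. The width is estimated much more closely if slices of all dimensions are allowed. Let $\sigma$ be the supremum of $(j!\vol Q)^{1/j}$, where $Q$ runs over the intersections of $P$ with rational affine subspaces of dimension $j\ge1$, and the volume is normalized by the lattice. Denote $H_d=1+\frac12+\cdots+\frac1d$.

\begin{thm}\label{C}
We have $\sigma\le\epsilon_1\le 30H_d\,\sigma$. For every $d$ there is an example with $\epsilon_1=H_d\,\sigma$.
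\end{thm}

The two inequalities of~\eqref{old} which we improve are obtained in~\cite{AI} through a transference theorem. Its constant $d$ is quoted from~\cite{Ban93}, which treats the Euclidean norm; for arbitrary symmetric bodies,~\cite{Ban96} gives $O(d\log d)$. We compare our results with~\eqref{old} as stated, and use only~\cite{Ban96}. Later work on the invariants $\epsilon_i$ deals with Seshadri constants of arbitrary varieties~\cite{Bal} and with Newton--Okounkov bodies~\cite{FL}. We know of no earlier improvement of~\eqref{old} for $i<d$.

Theorem~\ref{A} is proved by reduction modulo a prime. Ordinary and Frobenius powers of a maximal ideal are compared in the same way by Olson~\cite{Ols} for group algebras, and by Musta\c{t}\u{a} and Schwede~\cite{MS} for Seshadri constants. The first part of Theorem~\ref{B} uses the recent covering radius estimate of Wang and Xue~\cite{WX}. The exponent $1/4$ comes from Lemma~\ref{sect}, which strengthens Rudelson's theorem~\cite{Rud} on sections of the difference body. Theorem~\ref{C} is an analogue of the subspace flatness theorem~\cite{KL,RR,WX}. It is proved independently of that theorem, by a stabilizer argument in the style of zero estimates~\cite{Phi}.

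Two questions remain. We do not close the logarithmic gap in Theorem~\ref{B}. More importantly, we obtain nothing new for $i=d$, and we do not decide whether the Seshadri constant is at least an absolute constant times the lattice width $\lambda_1^*$. Theorem~\ref{B} shows that the corresponding statement for $\epsilon_i$ fails as soon as $d-i$ is unbounded.

The paper is organized as follows. Section 1 fixes the notation and gives two rules for enlarging base loci. Theorems~\ref{A},~\ref{B} and~\ref{C} are proved in Sections 2, 3 and 4. Section 4 ends with an application to interpolation. Section 5 states the results from Geometry of Numbers which we use.

\section{Preliminaries}

\subsection{Base loci of polytopes}

Let $T$ be the complex torus with character lattice $M\simeq\Z^d$. A polytope is always non-empty and rational, of any dimension. Let $\Gamma(nP)$ be the span of the characters $\chi^m$ with $m\in M\cap nP$. For $t\ge0$, let $B_t(P)\subseteq T$ be the common zero locus of all $f\in\Gamma(nP)$ $(n\ge1)$ with $\ord_1(f)>nt$. Set
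$$
\epsilon_i(P)=\min\{t\ge0;\ \codim_1B_t(P)<i\}.
$$
The minimum exists by~\cite[Lemma 2.2]{AI}. If $P$ is the moment polytope of $L$, this is the invariant $\epsilon_i$ above. Note that $B_t(P)=T$ if and only if $t\ge\epsilon_1(P)$.

Since $f$ may be replaced by a power, $B_t(P+u)=B_t(P)=B_{at}(aP)$ for $u\in M_\Q$ and rational $a>0$. A multiple of a $d$-dimensional polytope is the moment polytope of an ample divisor. So it suffices to work with polytopes, in the theorems and in the examples.

Suppose $\dim P=d$. By~\cite[Proposition 3.5]{AI}, $\vol_M(P)$ is at most the volume of $\{x\in\R^d_{\ge0};\ x_l+\cdots+x_d\le\epsilon_l\ \forall l\}$. Together with~\cite[Lemma 3.2]{AI}, this gives for every $i$
\begin{equation}\label{vol}
\frac{\epsilon_1\cdots\epsilon_d}{d!}\le\vol_M(P)\le \epsilon_1\cdots\epsilon_{i-1}\cdot\frac{\epsilon_i^{\,d-i+1}}{(d-i+1)!}.
\end{equation}
We also use the inequality $\epsilon_i\lambda_i\ge1$ of~\cite[Lemma 4.6]{AI}.

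For $v\in N_\R$, let $w_P(v)$ be the length of the interval $v(P)$. This is the seminorm with unit ball $(P-P)^*$. Part a) below is the toric form of the differentiation lemma of~\cite{EKL}.

\begin{lem}\label{sum}
Let $t,t'\ge0$.
\begin{itemize}
\item[a)] If $f\in\Gamma(nP)$ and $\ord_1(f)>n(t+t')$, then $\ord_x(f)>nt'$ for all $x\in B_t(P)$.
\item[b)] $B_t(P)\cdot B_{t'}(P)\subseteq B_{t+t'}(P)$.
\item[c)] The subtorus generated by the one-parameter subgroups $v_1,\ldots,v_s\in N$ lies in $B_t(P)$ for $t=\sum_jw_P(v_j)$.
\end{itemize}
\end{lem}

\begin{proof}
a) Invariant differential operators preserve $\Gamma(nP)$. If such an operator $D$ has order at most $nt'$, then $\ord_1(Df)>nt$, so $Df(x)=0$.

b) With $f$ and $x$ as in a), the translate $z\mapsto f(xz)$ lies in $\Gamma(nP)$ and has order greater than $nt'$ at $1$. Hence it vanishes on $B_{t'}(P)$.

c) The pullback of $f\in\Gamma(nP)$ by $v\in N$ is a Laurent polynomial in one variable, with exponents in an interval of length $nw_P(v)$. It is zero if $\ord_1(f)>nw_P(v)$. This is the case $s=1$, and the general case follows from b).
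\end{proof}

\subsection{Slices}

Let $M'\subseteq M$ be a saturated sublattice. The equations $\chi^m=1$ $(m\in M')$ define a subtorus $T(M')$, of codimension $\rank M'$. An {\em $M'$-slice} of $P$ is a non-empty set $Q=P\cap(u+M'_\R)$ with $u\in M_\Q$.

The locus $B_t(Q)$ contains $B_t(P)$, and it is the preimage of the corresponding locus in the torus $T/T(M')$. Hence, for $i\le\rank M'$, we may compute $\epsilon_i(Q)$ in the lattice $M'$, and $\epsilon_i(Q)\le\epsilon_i(P)$.

\begin{lem}\label{slice}
Suppose $T(M')\subseteq B_t(P)$. Let $Q$ run over the $M'$-slices of $P$. Then
$$
\bigcap_Q B_{t'}(Q)\subseteq B_{t+t'}(P)\qquad\text{for all }t'\ge0.
$$
In particular, $\epsilon_1(P)\le t+\sup_Q\epsilon_1(Q)$.
\end{lem}

\begin{proof}
Let $f\in\Gamma(nP)$ with $\ord_1(f)>n(t+t')$. Group its terms by their class in $M/M'$, so that $f=\sum_\alpha f_\alpha$. For $x\in T(M')$, the function $f(xz)=\sum_\alpha\chi^\alpha(x)f_\alpha(z)$ has order greater than $nt'$ at $z=1$, by Lemma~\ref{sum} a).

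The $\chi^\alpha$ are distinct characters of $T(M')$, so each $f_\alpha$ is a linear combination of these functions. Thus $\ord_1(f_\alpha)>nt'$. Each $f_\alpha$ lies in $\Gamma(nQ)$ for some slice $Q$, so it vanishes on $\bigcap_QB_{t'}(Q)$.
\end{proof}

\section{Successive minima versus the difference body}

\subsection{Reduction modulo a prime}

\begin{prop}\label{frob}
Let $\lambda>0$. Let $M'$ be a saturated sublattice which contains $M\cap a(P-P)$ for all $0<a<\lambda$. Then $T(M')\subseteq B_{d/\lambda}(P)$.
\end{prop}

\begin{proof}
Suppose not. Then some $f\in\Gamma(nP)$ has order $\mu>nd/\lambda$ at $1$ and does not vanish identically on $T(M')$. The vanishing conditions at $1$ are linear and defined over $\Q$, so we may take $f\in\Z[M]$. The image of $f$ in $\Z[M/M']$ is non-zero. Choose a prime $p$ which does not divide this image.

Let $z_1,\ldots,z_d$ be the characters of a basis of $M$. Multiply $f$ by a monomial to make it a polynomial, and expand in powers of the $z_j-1$. This shows that $f\in(z_1-1,\ldots,z_d-1)^\mu$ in $\Z[M]$.

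Since $d/\mu<\lambda/n$, there are a power $q$ of $p$ and an integer $r$ with
$$
\frac{dq}{\mu}<r<\frac{\lambda q}{n}.
$$
Let $g\in\F_p[M]$ be the reduction of $f^r$. As $r\mu>dq$, it belongs to the ideal generated by the elements $(z_j-1)^q=z_j^q-1$. That is, the coefficients of $g$ add up to zero on each coset of $qM$.

Let $m,m'\in rnP$ be lattice points in the same coset of $qM$. Then $(m-m')/q$ lies in $M\cap\frac{rn}q(P-P)\subseteq M'$, so $m-m'\in M'$. Therefore the part of $g$ supported on any one coset of $qM$ maps to zero in $\F_p[M/M']$. So does $g$ itself. But $\F_p[M/M']$ is a domain in which the image of $f$ is non-zero, a contradiction.
\end{proof}

\begin{thm}\label{primal}
Suppose $\dim P=d$. For any integers $i-1=a_0<a_1<\cdots<a_r=d$,
$$
\epsilon_i(P)\le\sum_{h=1}^r\frac{a_h}{\lambda_{a_{h-1}+1}}.
$$
In particular, the two inequalities of Theorem~\ref{A} hold.
\end{thm}

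\begin{proof}
Choose linearly independent vectors $u_j\in M\cap\lambda_j(P-P)$. Let $M_j$ be the saturated sublattice spanned by $u_1,\ldots,u_j$. By the definition of the minima, $M\cap a(P-P)\subseteq M_j$ for $a<\lambda_{j+1}$.

Let $t_h$ be the sum of the first $h$ terms in the statement. We show by induction that $T(M_{i-1})\subseteq B_{t_h}(Q)$ for every $M_{a_h}$-slice $Q$ of $P$. This is clear for $h=0$. For $h\ge1$, Proposition~\ref{frob}, applied in the lattice $M_{a_h}$, gives
$$
T(M_{a_{h-1}})\subseteq B_{t_h-t_{h-1}}(Q).
$$
The $M_{a_{h-1}}$-slices of $Q$ are slices of $P$, so Lemma~\ref{slice} completes the induction. For $h=r$ we obtain a subtorus of codimension $i-1$ in $B_{t_r}(P)$, as required.

The choice $r=1$ gives $\epsilon_i\le d/\lambda_i$. Next take $a_h=\min(d,2^hi-1)$. The $h$-th term is then at most $2^hi/\lambda_{2^{h-1}i}$. For $h=1$ this is $2i/\lambda_i$. For $h\ge2$ it is at most $4\sum1/\lambda_j$, the sum being over $2^{h-2}i<j\le2^{h-1}i$.
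\end{proof}

\subsection{Sharpness}

Let $\Lambda_j\subset\R^j$ be the lattice generated by the standard vectors $e_1,\ldots,e_{j-1}$ and by $(\frac1j,\frac2j,\ldots,\frac{j-1}j,1)$. The unit cube is a fundamental domain for $\Lambda_j$. We claim that
\begin{equation}\label{far}
|x_1|+\cdots+|x_j|\ge\frac{2j}9\qquad\text{for all }x\in\Lambda_j\text{ with }x_j\ne0.
\end{equation}
This is clear if $j$ divides $x_j$. Otherwise $x_j$ has order $k\ge2$ in $\Z/j\Z$, and the left hand side is at least
$$
\sum_{l=0}^{j-1}\dist\Big(\frac{lx_j}j,\Z\Big)=j\cdot\frac{\lfloor k^2/4\rfloor}{k^2}\ge\frac{2j}9 .
$$

\begin{exmp}\label{exA}
The unit cube has $\epsilon_i\lambda_i=d-i+1$, by~\cite[Example 4.5]{AI}.

Consider next $P'=\{x\in\R^i;\ \sum_l|x_l|\le\frac12\}$ with the lattice $\Lambda_i$, and let $L'$ be the corresponding ample $\Q$-divisor. For $l<i$, the polytope $P'$ contains a translate of $[0,e_l]$. So there is an effective $D_l\sim_\Q L'$ given on the torus by $\chi^{e_l}=1$. A curve $Z\ni1$ which is not contained in every $D_l$ satisfies $(L'\cdot Z)\ge\mult_1(Z)$. The only other curve through $1$ is the closure of the subtorus $T(\Z^{i-1})$. It is smooth at $1$, of degree $w_{P'}(x_i)=1$. Hence the Seshadri constant $\epsilon_i(P')$ equals $1$, by~\cite[Proposition 2.20]{AI}.

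Let $P=P'\times[0,\frac1i]^{d-i}$ and $M=\Lambda_i\oplus\Z^{d-i}$. Then $\epsilon_i(P)\ge\epsilon_i(P')=1$. By~\eqref{far}, $M\cap a(P-P)\subseteq\Z^{i-1}\times0$ for $a<2i/9$. Thus $\epsilon_i\lambda_i\ge2i/9$.
\end{exmp}

Since $\frac2{11}(d-i+1)+\frac9{11}\cdot\frac{2i}9=\frac{2(d+1)}{11}$, the proof of Theorem~\ref{A} is complete.

\section{Successive minima versus the polar body}

In this section $\dim P=d$ and $K=P-P$, unless stated otherwise.

\subsection{Sections of the difference body}

Rudelson~\cite{Rud} proved the next inequality with the factor $\min(\sqrt j,d/j)$. We need a square root in the second term as well.

\begin{lem}\label{sect}
Let $M'$ be a saturated sublattice of rank $j\ge1$. Let $Q$ run over the $M'$-slices of $P$. Then
$$
\vol_{M'}(K\cap M'_\R)^{1/j}\le C\min\big(\sqrt j,\sqrt{d/j}\big)\cdot\sup_Q\vol_{M'}(Q)^{1/j}.
$$
\end{lem}

\begin{proof}
Set $W=M'_\R$. By the Brunn--Minkowski inequality, the supremum does not change if all real translates of $W$ are allowed. The bound with $\sqrt j$ is Rudelson's.

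For the other bound, let $k$ be the power of $2$ with $d/j\le k<2d/j$. Consider the compact convex set
$$
\tilde P=\Big\{\Big(\theta_1,\ldots,\theta_k,\frac{y_1+\cdots+y_k}k\Big);\ \theta_l\in W,\ y_l\pm\theta_l\in P\Big\}\subset W^k\times P .
$$
It projects onto $(\frac12K\cap W)^k$ and contains $0\times P$. By convexity, its fiber over each point of $(\frac14K\cap W)^k$ contains a translate of $\frac12P$. Since $d\le kj$,
$$
\vol(\tilde P)\ge4^{-kj}2^{-d}\vol(K\cap W)^k\vol(P)\ge8^{-kj}\vol(K\cap W)^k\vol(P).
$$
So the fiber $F\subset W^k$ of $\tilde P$ over some $y\in P$ has volume at least $8^{-kj}\vol(K\cap W)^k$.

For $(\theta_l)\in F$ and any choice of signs, $y+\frac1k\sum_l\pm\theta_l$ is an average of the points $y_l\pm\theta_l$, so it lies in $P$. Let $(h_{bl})$ be a Hadamard matrix of order $k$. The linear map $(\theta_l)_l\mapsto(\frac1k\sum_lh_{bl}\theta_l)_b$ sends $F$ into $((P-y)\cap W)^k$, and multiplies volumes by $k^{-kj/2}$. Therefore
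$$
\vol(K\cap W)^{1/j}\le8\sqrt k\cdot\vol(P\cap(y+W))^{1/j}. \qedhere
$$
\end{proof}

\subsection{The lower bound for $\epsilon_i$}

In Step 2 below we split off a sublattice of maximal density, as one does with the canonical filtration of a lattice (see~\cite{RR}).

\begin{thm}\label{dual}
We have $\lambda^*_{d-i+1}\le C(d^{1/4}+i\log2i)\,\epsilon_i(P)$.
\end{thm}

\begin{proof}
By scaling, it suffices to show that $\epsilon_i(P)\le1$ implies $\lambda^*_{d-i+1}\le C(d^{1/4}+i\log2i)$.

For a saturated sublattice $M'$, set $V(M')=\vol_{M'}(K\cap M'_\R)$, with $V(0)=1$. Let $V_j$ be the maximum of $V$ over the saturated sublattices of rank $j$. It exists because only finitely many sublattices have covolume below a given bound.

Step 1: There is an absolute constant $C_1$ such that, for $i\le j\le d$,
\begin{equation}\label{key}
V_j\le\beta_j^{\,j}\,V_{i-1},\qquad\text{where }\ \beta_j=C_1\,j^{3i/j}\min(j^{-1/2},d^{1/2}j^{-3/2}).
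\end{equation}
Indeed, let $M'$ have rank $j$, and let $Q$ be a $j$-dimensional $M'$-slice. Let $\lambda'_l$ be the successive minima of $(M',Q-Q)$, attained at linearly independent vectors $u_l$. The body $K$ contains the simplex with vertices $0$ and $u_l/\lambda'_l$ $(l<i)$. Hence $\prod_{l<i}1/\lambda'_l\le(i-1)!\,V_{i-1}$.

We have $\epsilon_i(Q)\le1$, and $\epsilon_l(Q)\le j/\lambda'_l$ by Theorem~\ref{primal}. So~\eqref{vol} gives
$$
\vol_{M'}(Q)\le\frac{j^{i-1}(i-1)!}{(j-i+1)!}V_{i-1}\le\frac{j^{3i}}{j!}V_{i-1}.
$$
Now~\eqref{key} follows from Lemma~\ref{sect} and $j!\ge(j/e)^j$.

Step 2: The sequence $\beta_j$ decreases for $j\ge3$, and $\beta_j\le C_1j^{-1/4}$ for $j\ge12i$. Set $\psi=i^{-1/4}$ and $J=\lceil\max(12,C_1^4)\rceil\, i$. Then $\beta_j<\psi$ for $j>J$.

Choose a saturated sublattice $M_0$ which maximizes $V(M_0)\psi^{-\rank M_0}$, and let $a$ be its rank. Then $V_j\le\psi^{j-a}V(M_0)$ for all $j$. In particular $V_{i-1}\le\psi^{-a}V(M_0)$, so~\eqref{key} gives
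$$
V_j\le\beta_j^{\,j}\psi^{-a}V(M_0)\qquad(J<j\le d).
$$
If $a>J$, the case $j=a$ reads $1\le(\beta_a/\psi)^a$, which is false. Thus $a\le J$.

Define $\gamma_j=\psi$ for $j\le J$ and $\gamma_j=\beta_j$ for $j>J$. This sequence is non-increasing, and the two bounds for $V_j$ give
$$
V_{a+k}\le\gamma_{a+k}^{\,k}V(M_0)\le\gamma_k^{\,k}V(M_0)\qquad(1\le k\le d-a).
$$

Step 3: Let $N_0=N\cap M_0^\perp$. Let $\rho$ be its covering radius in $N_{0,\R}$, for the norm $w_P$. We claim that $\rho\le C(i+d^{1/4})$.

The unit ball of this norm on $N_{0,\R}$ is polar to the image $\bar K$ of $K$ in $(M/M_0)_\R$. By~\eqref{rs} and Step 2, every rational $k$-dimensional central section of $\bar K$ has volume at most
$$
\binom{a+k}k\frac{V_{a+k}}{V(M_0)}\le b_k^{\,k},\qquad\text{where }\ b_k=e\Big(1+\frac Jk\Big)\gamma_k .
$$
The sequence $b_k$ is non-increasing, so $\rho\le C\sum_{k\le d}b_k$ by Corollary~\ref{cover}. We split the sum into three ranges.
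\begin{itemize}
\item The terms with $k\le J$ contribute at most $Ci^{3/4}\log2i\le Ci$.
\item For $J<k\le i^{4/3}$ we have $b_k\le Ck^{-1/4}$. These terms contribute at most $Ci$.
\item For $k>\max(J,i^{4/3})$, the factor $k^{3i/k}\le\exp(3k^{-1/4}\log k)$ is bounded. So $b_k\le C\min(k^{-1/2},d^{1/2}k^{-3/2})$. Splitting at $k=\sqrt d$, these terms contribute at most $Cd^{1/4}$.
\end{itemize}

Step 4: The lattice $N_0$ contains $d-a$ linearly independent vectors of norm at most $2\rho$. If $a<i$, we are done.

Suppose $a\ge i$. The $i$-th minimum of $(M_0,K\cap M_{0,\R})$ is at least $\lambda_i\ge1/\epsilon_i(P)\ge1$. The dual lattice of $M_0$ is $N/N_0$, and the dual norm is the quotient of $w_P$. By~\eqref{ban}, $N/N_0$ contains $a-i+1$ linearly independent vectors of norm at most $Ca\log2a\le Ci\log2i$.

Each of these lifts to a real vector of the same norm, hence to a vector of $N$ whose norm is larger by at most $\rho$. Together with the vectors in $N_0$, we obtain $d-i+1$ linearly independent vectors of norm at most $C(d^{1/4}+i\log2i)$.
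\end{proof}

\subsection{Sharpness}

Both examples contain a subtorus along which $P$ is very thin. Lemma~\ref{slice} then reduces the estimate to single slices, which are much smaller than the parallel section of $K$. For the first example we need a bound of the kind used in Beurling's sampling theorem.

\begin{lem}\label{bern}
Let $Q$ be a polytope. Suppose every class in $N_\R/N$ has a representative $\xi$ with $w_Q(\xi)\le\rho$. Then $\epsilon_1(Q)\le e\pi\rho$.
\end{lem}

\begin{proof}
Let $0\ne f\in\Gamma(nQ)$ have order $\mu\ge1$ at $1$. On the compact torus, $|f|$ attains its maximum at a point $\exp(2\pi\sqrt{-1}\,\xi)$ with $w_Q(\xi)\le\rho$. After multiplication by a character of $\R$, the function $s\mapsto f(\exp(2\pi\sqrt{-1}\,s\xi))$ becomes an exponential sum $g$ with frequencies in $[-\pi n\rho,\pi n\rho]$.

We have $\sup_\R|g|=|g(1)|>0$. Bernstein's inequality gives $|g^{(\mu)}|\le(\pi n\rho)^\mu|g(1)|$ on $\R$. Since $g$ vanishes to order at least $\mu$ at $0$, Taylor's formula yields $\mu!\le(\pi n\rho)^\mu$. Hence $\mu\le e\pi n\rho$.
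\end{proof}

\begin{exmp}\label{ex1}
We construct a polytope with $\lambda^*_{d-i+1}\ge c(d-i+1)^{1/4}\epsilon_i$.

Suppose first $i=1$. The standard simplex has $\lambda_d^*=\epsilon_1$, so we may assume $d\ge9$. Set $j=\lfloor\sqrt d\rfloor$, so that $j+\binom{j+1}2\le d$. Choose a finite set $S\ni0$ of rational points in the Euclidean unit ball of $\R^j$, such that its convex hull contains the ball of radius $\frac12$ and the matrices $ss^{\mathsf T}$ $(s\in S)$ span the symmetric matrices.

Let $P\subset\R^j\times\R^{d-j}$ be the product of the convex hull of the points $(\pm s,ss^{\mathsf T})$ with a unit cube of complementary dimension. Let $N=\Lambda_j\oplus\eta\Z^{d-j}$, with the standard pairing. Choose the rational number $\eta>0$ so small that the subtorus of the second summand lies in $B_1(P)$, using Lemma~\ref{sum} c).

The body $K$ contains the unit ball of $\R^j\times0$. By~\eqref{far}, every $v\in N$ with non-zero $j$-th coordinate has $w_P(v)\ge\frac29\sqrt j$. Thus $\lambda_d^*\ge\frac29\sqrt j$.

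Let $Q$ be a slice parallel to $\R^j$. The matrix coordinate has a constant value $A$ on $Q$, of trace at most $1$. By Jensen's inequality, $\langle v,x\rangle^2\le v^{\mathsf T}Av$ for $x\in Q$ and $v\in\R^j$. So $w_Q(v)^2\le4v^{\mathsf T}Av$, and the mean of $w_Q^2$ over $[-\frac12,\frac12]^j$ is at most $\frac13$.

Hence the classes in $\R^j/\Lambda_j$ having a representative with $w_Q\le1$ form a set of measure at least $\frac23$. Every class is then a sum of two of them (this doubling argument is from~\cite{GMR}). Lemma~\ref{bern} gives $\epsilon_1(Q)\le2e\pi<18$, and Lemma~\ref{slice} gives $\epsilon_1(P)\le19$.

For general $i$, let $P'$ be the polytope just constructed in dimension $d-i+1$. Set $P=P'\times[0,R]^{i-1}$, with the standard lattice on the second factor. For large $R$ we have $\lambda^*_{d-i+1}(P)=\lambda^*_{d-i+1}(P')$. Restriction to the torus of the first factor maps $\Gamma(nP)$ into $\Gamma(nP')$, so this torus lies in $B_{\epsilon_1(P')}(P)$. Thus $\epsilon_i(P)\le\epsilon_1(P')$.
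\end{exmp}

\begin{exmp}\label{ex2}
We construct a polytope with $\lambda^*_{d-i+1}\ge c\frac{\nu}{\log2\nu}\epsilon_i$. We may assume $\nu\ge2$. Set $k=1+\lfloor\log_2(\nu-1)\rfloor$ and $r=\lfloor(\nu-1)/k\rfloor$. Then $1\le r\le2^k$ and $r\ge c\nu/\log2\nu$.

Take coordinates $x_0,\ldots,x_{i-1},y_1,\ldots,y_{d-i}$ on $\R^d$. Relabel $x_1,\ldots,x_{rk}$ and $y_1,\ldots,y_{rk}$ as $x_{b,l}$ and $y_{b,l}$, where $1\le b\le r$ and $1\le l\le k$. Define $P$ by
$$
0\le x_{b,l}\le y_{b,l},\qquad\sum_{b,l}y_{b,l}\le1,
$$
with all other coordinates in $[0,1]$. Let $N$ have the basis consisting of the linear forms $x_0$, $x_j$ $(j>rk)$, $y_j/(dr)$ $(1\le j\le d-i)$, and
$$
v_{b,1}=x_{b,1}-2^{-k}x_0,\qquad v_{b,l}=x_{b,l}-2x_{b,l-1}\quad(2\le l\le k).
$$
Let $N''$ be generated by the forms $y_j/(dr)$, and let $T''$ be its subtorus. By Lemma~\ref{sum} c), $T''\subseteq B_{1/r}(P)$.

Every $v\in N\setminus N''$ has a non-zero integer coefficient at some $x$-coordinate. This is clear if no $v_{b,l}$ occurs in $v$. Otherwise, take a $v_{b,l}$ which occurs with $l$ maximal, and look at $x_{b,l}$. Since $K$ contains the unit vector of each $x$-coordinate, $w_P(v)\ge1$. As $\rank N''=d-i$, we obtain $\lambda^*_{d-i+1}\ge1$.

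Let $Q$ be a slice obtained by fixing the $y$-coordinates. Choose $b$ with $\sum_ly_{b,l}\le1/r$, and set
$$
v_{b,0}=x_0+\sum_{l=1}^k2^{k+1-l}v_{b,l}=2x_{b,k}\in N .
$$
Then $x_0$ lies in the span of $v_{b,0},\ldots,v_{b,k}$, and
$$
\sum_{l=0}^kw_Q(v_{b,l})=2^{-k}+3\sum_{l=1}^ky_{b,l}\le\frac4r .
$$
Moreover, $w_Q$ vanishes on $N''$. By Lemma~\ref{sum} c), the subtorus generated by $x_0$ and $N''$ lies in $B_{4/r}(Q)$. It has codimension $i-1$ and does not depend on $Q$. Lemma~\ref{slice} gives $\epsilon_i(P)\le5/r$.
\end{exmp}

Theorem~\ref{B} follows from Theorem~\ref{dual} and the better of the two examples.

\section{Width versus the volume of slices}

\subsection{Products of subvarieties}

We need a Kneser-type inequality for subvarieties of $T$. Statements of this kind are known for abelian varieties~\cite{Deb}, and we include a proof for tori.

Identify $M_\C$ with the space of invariant $1$-forms on $T$. For an irreducible closed subset $Y\subseteq T$, let $\mathcal C(Y)$ be the set of pairs $(y,\omega)\in Y_{\reg}\times M_\C$ such that $\omega$ vanishes on the tangent space of $Y$ at $y$. It is irreducible, of dimension $d$.

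\begin{lem}\label{gauss}
If $Y$ has finite stabilizer, the projection $\mathcal C(Y)\to M_\C$ is dominant.
\end{lem}

\begin{proof}
Let $\bar Y$ be a smooth projective compactification of $Y_{\reg}$, with simple normal crossing boundary $D=\sum D_l$. Define $v_l\in N$ by $v_l(m)=\ord_{D_l}(\chi^m)$. Each $\omega\in M_\C$ induces a section of $\Omega^1_{\bar Y}(\log D)$, with constant residue $v_l(\omega)$ along $D_l$.

Suppose the projection is not dominant, and let $\omega$ be in its image. The fiber over $\omega$ has positive dimension, so this section vanishes along a complete curve which meets $Y_{\reg}$. Some character is non-constant on the curve. Hence the curve meets a divisor $D_l$ with $v_l\ne0$, and then $v_l(\omega)=0$.

The image is irreducible, so it lies in a single hyperplane $v_l^\perp$. The invariant vector field $v_l$ is therefore tangent to $Y$, and its one-parameter subgroup stabilizes $Y$. This is a contradiction.
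\end{proof}

\begin{lem}\label{kneser}
Let $Z\subseteq T$ be irreducible and closed, and let $Y$ be the closure of the $k$-fold product $Z\cdots Z$. Let $G$ be the identity component of the stabilizer of $Y$, and $h=\dim G$. Then $\dim Y\ge h+k(\dim Z-h)$.
\end{lem}

\begin{proof}
Passing to $T/G$ lowers $\dim Y$ by $h$ and $\dim Z$ by at most $h$. So we may assume $G=1$.

Let $U\subseteq(Z_{\reg})^k$ be the dense open set of tuples whose product lies in $Y_{\reg}$. Choose a general $\omega\in M_\C$. Since $\dim\mathcal C(Z)=d$, the form $\omega$ has finitely many zeros on $Z_{\reg}$. By Lemma~\ref{gauss}, it has a zero $y\in Y_{\reg}$ which lies in the image of $U$.

Suppose $(z_1,\ldots,z_k)\in U$ has product $y$. Then $yz_l^{-1}Z\subseteq Y$, so each $z_l$ is a zero of $\omega$ on $Z_{\reg}$. Thus $U\to Y$ has a finite non-empty fiber, and $\dim Y\ge k\dim Z$.
\end{proof}

\subsection{A subtorus in the base locus}

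\begin{prop}\label{torus}
Suppose $\dim P=d\ge1$, and set $E=(d!\vol_M(P))^{1/d}$. There is a subtorus $G$ of dimension $h\ge1$ such that $G\subseteq B_t(P)$ for $t=4e^2Eh/d$.
\end{prop}

\begin{proof}
Set $\delta_j=\epsilon_{d-j+1}(P)$. By~\eqref{vol} and $d!\ge(d/e)^d$,
$$
\prod_{j=1}^d\delta_j\le E^d\le\prod_{j=1}^dE\,(ej/d)^2 .
$$
So $\delta_j\le e^2Ej^2/d^2$ for some $j$. Let $Z\ni1$ be a component of $B_{\delta_j}(P)$ of dimension at least $j$. Apply Lemma~\ref{kneser} with $k=\lceil2d/j\rceil$. Since $1\in Y$, Lemma~\ref{sum} b) gives $G\subseteq Y\subseteq B_{k\delta_j}(P)$.

From $d\ge h+k(j-h)$ we obtain
$$
h\ge\frac{kj-d}{k-1}\ge\frac{kj^2}{4d}>0 .
$$
The middle inequality is equivalent to $(kj-2d)^2\le kj^2$, which holds because $0\le kj-2d<j$. Therefore $k\delta_j\le e^2Ekj^2/d^2\le4e^2Eh/d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Write $\sigma(P)$ for the invariant of the Introduction, which makes sense for every polytope. For a $j$-dimensional slice $Q$, the case $i=1$ of~\eqref{vol} gives $(j!\vol Q)^{1/j}\le\epsilon_1(Q)\le\epsilon_1(P)$. Thus $\sigma(P)\le\epsilon_1(P)$.

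We prove $\epsilon_1(P)\le4e^2H_{\dim P}\,\sigma(P)$ by induction on $\dim P$. Both sides vanish for a point. Otherwise, after shrinking the lattice, we may assume $\dim P=d$. Let $G=T(M')$ be the subtorus of Proposition~\ref{torus}. The $M'$-slices $Q$ have dimension at most $d-h$, and $\sigma(Q)\le\sigma(P)$. By Lemma~\ref{slice},
$$
\epsilon_1(P)\le4e^2\Big(\frac hd+H_{d-h}\Big)\sigma(P)\le4e^2H_d\,\sigma(P).
$$
Note that $4e^2<30$.

Finally, let $P=\prod_{l=1}^d[0,\frac1l]$ and $M=\Z^d$, in analogy with an example of Kannan and Lov\'asz~\cite{KL}. Then $\epsilon_1(P)=H_d$, by~\cite[Example 4.5]{AI}. Given $M'$ of rank $j$, some coordinate projection maps $M'$ injectively into $\Z^j$. So every $M'$-slice has volume at most that of the projected box, which is at most $1/j!$. Equality holds for the first edge, hence $\sigma(P)=1$.
\end{proof}

\subsection{Interpolation}

The link between $\epsilon_1$ and interpolation on lattice points is studied by Gundlach~\cite{Gun}. In this language we obtain:

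\begin{cor}
Suppose $\dim P=d$. Every function on $M\cap P$ is the restriction of a polynomial on $M_\R$ of degree at most $\min(d/\lambda_1,\,30H_d\,\sigma)$.
\end{cor}

\begin{proof}
Set $k=\lfloor\epsilon_1(P)\rfloor$. If degree $k$ does not suffice, there are numbers $a_m$ $(m\in M\cap P)$, not all zero, with $\sum a_mg(m)=0$ for every polynomial $g$ of degree at most $k$. Then $\sum a_m\chi^m$ has order at least $k+1>\epsilon_1(P)$ at $1$, which is impossible. Now apply Theorems~\ref{A} and~\ref{C}.
\end{proof}

\section{Appendix on convex bodies and lattices}

We state the results used in the proof of Theorem~\ref{dual}. Let $M$ be a lattice of rank $n$, with dual $N$. Let $K\subset M_\R$ be a $0$-symmetric convex body, with polar $K^*$.

Let $M_0$ be a saturated sublattice of rank $a$, and let $\bar K$ be the image of $K$ in $(M/M_0)_\R$. The inequality of Rogers and Shephard~\cite{RS} is
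\begin{equation}\label{rs}
\vol_{M_0}(K\cap M_{0,\R})\cdot\vol_{M/M_0}(\bar K)\le\binom na\vol_M(K).
\end{equation}
The transference theorem of Banaszczyk~\cite{Ban96} is
\begin{equation}\label{ban}
\lambda_l(M,K)\cdot\lambda_{n-l+1}(N,K^*)\le Cn\log2n\qquad(1\le l\le n).
\end{equation}
The theorem of Bourgain and Milman~\cite{BM} is $\vol_M(K)\vol_N(K^*)\ge c^n/n!$.

The {\em covering radius} $\rho(N,K^*)$ is the least $t$ such that $N+tK^*=N_\R$. We use the classical inequality $\lambda_n(N,K^*)\le2\rho(N,K^*)$, and the following estimate.

\begin{thm}[{Wang--Xue~\cite[Theorem 1.2]{WX}}]
Let $R_k$ be the maximum of $\vol_{\Z^k}(\varphi(K^*))^{-1/k}$ over all surjective homomorphisms $\varphi\colon N\to\Z^k$. Set $g_k=\max_{k\le l\le n}R_l/(l!)^{1/l}$. Then
$$
\rho(N,K^*)\le g_1+\sum_{k=1}^ng_k .
$$
\end{thm}

\begin{cor}\label{cover}
Let $b_1\ge\cdots\ge b_n>0$. Suppose $\vol_{M'}(K\cap M'_\R)\le b_k^{\,k}$ for every $k$ and every saturated sublattice $M'$ of rank $k$. Then $\rho(N,K^*)\le C\sum_kb_k$.
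\end{cor}

\begin{proof}
A surjection $\varphi\colon N\to\Z^k$ is dual to the inclusion of a saturated sublattice $M'$, and $\varphi(K^*)$ is polar to $K\cap M'_\R$. By the theorem of Bourgain and Milman, $R_k^k\le k!\,(b_k/c)^k$. Hence $g_k\le b_k/c$.
\end{proof}

\end{document}
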